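\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Line operators and the duplication formula]{Dynamical systems of the
heptagon and the octagon via the duplication formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhne and Roulleau showed by computer algebra that the realization spaces of
two matroids, built from the regular heptagon and octagon, are double planes
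branched along sextics, and that an operator on line arrangements acting on them
descends to the plane. We give a short proof by hand. The sextic is the Tate
normal form of a cubic curve, and the self-map of the plane is the duplication
formula.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{line arrangement} $\cC$ consists of finitely many distinct lines of
$\PP^2$. Given a set $\mathfrak n$ of integers $\geq2$, one forms a new
arrangement $\Lambda_{\{2\},\mathfrak n}(\cC)$ from the lines on which the number
of double points of $\cC$ belongs to $\mathfrak n$. This is one of the operators
introduced by Roulleau in \cite{Rou}.

The incidences of a labeled arrangement are recorded by its \emph{matroid}. For
$n\geq7$, let $M_n$ be the matroid of the $n$ sides and the $n$ axes of a regular
$n$-gon, with the concurrence of the axes forgotten, and let $\cR_n$ be the space
of its realizations $\cC_0\cup\cC_1$ modulo $\mathrm{PGL}_3$. A suitable operator
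$\Lambda$ takes the sides $\cC_0$ to the axes $\cC_1$; it is
$\Lambda_{\{2\},\{3\}}$ for $n=7$ and $\Lambda_{\{2\},\{3,4\}}$ for $n=8$.
Applying it again gives a rational self-map
\[
\lambda:\ \cC_0\cup\cC_1\longmapsto\cC_1\cup\Lambda(\cC_1)
\]
of $\cR_n$. In \cite{KR1}, K\"uhne and Roulleau identified $\cR_n$ birationally
with the elliptic modular surface $\Xi_1(n)$, and $\lambda$ with multiplication
by $-2$. In \cite{KR2} they turned to $n=7,8$, where $\Xi_1(n)$ is a K3 surface.

Our purpose is to give a simple proof of \cite[Theorem 1]{KR2}. One says that
$(X,\lambda)$ is \emph{semi-conjugated} to $(Y,F)$ when $\pi\circ\lambda=F\circ\pi$
for some dominant, generically finite rational map $\pi:X\dashrightarrow Y$. Let
$d,u$ be affine coordinates on $\PP^2$, and put
\begin{equation}\label{eq:fg}
f=\big((1-c)u-d\big)^2+4cu^2(u-d),\qquad g=cu^2(u^2-d)+d(u-d)^2,
\end{equation}
where
\begin{equation}\label{eq:c}
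c=d(d-1)\ \text{ if } n=7,\qquad c=\frac{(d-1)(2d-1)}{d}\ \text{ if } n=8.
\end{equation}

\begin{thm}\label{thm:main}
Let $n\in\{7,8\}$. Then $\cR_n$ is an irreducible surface, $\lambda$ is a
dominant rational self-map of degree $4$, and $(\cR_n,\lambda)$ is
semi-conjugated to $(\PP^2,F_n)$, where
\[
F_7(d,u)=\Big(1-\frac1d,\ 1-\frac{g}{d\cdot f}\Big),\qquad
F_8(d,u)=\Big(d,\ \frac gf\Big).
\]
The semi-conjugacy $\pi:\cR_n\dashrightarrow\PP^2$ is a double cover branched
along the reduced sextic $B_n=0$, where $B_7=f$ and $B_8=d^2f$.
\end{thm}

The proof in \cite{KR2} uses \texttt{OSCAR} and Magma. It finds a quartic model
of each surface, computes $\lambda$ on it by polynomials of degree $11$ or $10$,
and observes that one variable drops out. Here we show that a realization amounts
to a cubic $E$ with an origin, a point $t$ of order $n$ and a further point $q$.
If $x$ is a Weierstrass coordinate on $E$, the double cover is
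\begin{equation}\label{eq:pi}
\pi(E,t,q)=(d:u:1)=\big(x(2t)-x(t):x(q)-x(t):x(3t)-x(t)\big).
\end{equation}
It forgets only the sign of $q$. The operator doubles $q$, so it descends to the
plane, as in the classical construction of Latt\`es maps \cite{Mil}.

The idea of placing the dual points on a cubic, where $\Lambda$ becomes
multiplication by $-2$, is due to \cite{KR1}, and
Propositions~\ref{prop:cubic}--\ref{prop:lambda} are versions of results of that
paper. We prove them from scratch: no result of \cite{KR1} or \cite{KR2} enters
the proof. In \cite{KR1} the origin is a flex, which leads to a parametrization
of degree $9$ and then to a quotient by the $3$-torsion. We put the origin at a
point of the configuration and get a bijection directly, with singular cubics
included. To find the cubic we iterate Chasles' theorem. This method is used by
Green and Tao \cite{GT}, by Keller and Pinchasi \cite{KP} for closely related
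configurations, and by Baker \cite{Bak}, who also recovers the group law in this
way for matroids attached to $X_1(n)$. For $M_n$, three arrays and a cyclic shift
suffice, whatever the parity of $n$.

The paper is organized as follows. Section~\ref{sec:not} fixes the labelings and
recalls the classical facts that we need. Section~\ref{sec:moduli} describes
$\cR_n$ and $\lambda$ in terms of cubics, for all $n\geq7$.
Section~\ref{sec:78} writes this description in coordinates and proves
Theorem~\ref{thm:main}. We end by comparing our formulas with those of
\cite{KR2}, and by giving a semi-conjugacy for $n=9$, a case left open there.

\section{Notations and definitions}\label{sec:not}

The ground field is $\CC$, and $\cR_n$ is taken with its reduced structure.

\subsection{The matroid $M_n$ and the operator $\Lambda$}\label{sub:matroid}

We work in the dual plane, so that the lines of an arrangement become points and
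its double points become chords. Indices are in $\ZZ/n\ZZ$. A \emph{realization}
of $M_n$ is a family of $2n$ distinct points $P_i,Q_k$ whose collinear triples are
exactly
\[
\{P_i,P_j,Q_{i+j}\},\qquad i\neq j.
\]
Two points of such a triple determine the third, so no four of the points are
collinear.

The map $\lambda$ depends on how the axes are numbered, and we follow \cite{KR2}.
For $n=7$, the sides $i,j$ meet on the axis $k$ when $i+j=2k$. For $n=8$ the rule
of \cite[(4.1)]{KR2} is $i+j+k=2$, which becomes $i+j+k=0$ once $2$ is added to
every label. Thus
\[
\cC_0=(P_k)_k,\qquad \cC_1=(Q_{\e k})_k,\qquad
\text{with }\e=2\text{ for }n=7\text{ and }\e=-1\text{ for }n=8.
\]
For larger $n$ we take $\e=-1$, as in \cite{KR1}. The labeled operator $\Lambda$
sends a family $(P_i)_i$ to the family whose $k$-th member is the common point of
the chords $P_iP_j$ with $i+j=\e k$, if there is one. For $n=8$ this is the
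definition of \cite{KR2}. For $n=7$, the $k$-th member is defined there by
applying $\Lambda_{\{2\},\{3\}}$ to $\cC_0$ with its $k$-th member deleted;
Corollary~\ref{cor:lambda} shows that the two definitions agree generically.

\subsection{Plane cubics}\label{sub:cubics}

We use Chasles' theorem \cite[Theorem CB3]{EGH}: \emph{if two plane cubics meet in
exactly nine points, every cubic through eight of them contains the ninth.}

We also use the group law; see \cite[III.1--3]{Sil}, and \cite[II.6]{Har} for
singular cubics. Let $E$ be an irreducible plane cubic, $E^\circ$ its smooth locus,
and $O\in E^\circ$ an origin. The map $r\mapsto\cO_E([r]-[O])$ identifies
$E^\circ$ with the group $\mathrm{Pic}^0(E)$. Up to $\mathrm{PGL}_3$, the
embeddings of $E$ as a plane cubic are given by the complete linear systems of
degree $3$, that is, by the systems $|2[O]+[q]|$ with $q\in E^\circ$. In the
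embedding attached to $q$,
\begin{equation}\label{eq:law}
\text{three distinct points of $E^\circ$ are collinear if and only if their sum
is $q$.}
\end{equation}
For $q=O$ one gets the Weierstrass models. Their coordinate $x$ is unique up to an
affine substitution, and $x(r)=x(r')$ if and only if $r=\pm r'$.

\subsection{Tate normal form and duplication}\label{sub:tate}

Let $t\in E^\circ$ have order greater than $4$. We recall Tate's normalization
(see \cite{Kub}), which does not require $E$ to be smooth. In a Weierstrass model,
move $t$ to $(0,0)$ and make its tangent horizontal, which is possible as
$2t\neq O$. The equation becomes $y^2+a_1xy+a_3y=x^3+a_2x^2$, where $a_3\neq0$
since $t$ is a smooth point and $a_2\neq0$ since $3t\neq O$. A unique rescaling
makes $a_2=a_3$. Hence $(E,t)$ has a unique model
\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad t=(0,0),\qquad b\neq0.
\]
Here $-t=(0,b)$ and $-2t=(b,0)$, and the line $y=b-x$ through these points meets
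$E$ again at $3t=(c,b-c)$. So $4t\neq O$ means $c\neq0$, and every pair $(b,c)$
with $bc\neq0$ occurs. Put
\[
d=b/c,\qquad u=x/c,\qquad w=\big(2y+(1-c)x-b\big)/c.
\]
Then $u$ is the affine function of $x$ normalized by the first two of the values
\begin{equation}\label{eq:u}
u(t)=0,\qquad u(3t)=1,\qquad u(2t)=d.
\end{equation}
The duplication formula \cite[III.2.3(d)]{Sil} reads
$x(2r)=\big(x^4+b(1-c)x^2-2b^2x+b^3\big)/(cw)^2$ for $r=(x,y)$ with $w\neq0$. With
$f,g$ as in \eqref{eq:fg}, and $c,d$ independent for now, the equation of $E$ and
this formula become
\begin{equation}\label{eq:dup}
w^2=f(u),\qquad u(2r)=\frac{g(u(r))}{f(u(r))}.
\end{equation}

\section{The moduli space $\cR_n$ and the operator $\Lambda$}\label{sec:moduli}

In this section $n\geq7$ is arbitrary.

\subsection{A realization lies on a cubic}

\begin{prop}\label{prop:cubic}
The points of a realization of $M_n$ lie on a unique cubic $E$. This cubic is
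irreducible, and it is smooth at each of the points.
\end{prop}

\begin{proof}
Let $W_m=\{P_m,\dots,P_{m+5},Q_{2m+3},Q_{2m+4},Q_{2m+5}\}$, and choose a cubic $E$
through the nine points of $W_0$. Each of the arrays
\[
\begin{matrix}P_0&P_4&Q_4\\ P_5&\boxed{Q_6}&P_1\\ Q_5&P_2&P_3\end{matrix}
\qquad\qquad
\begin{matrix}P_0&P_3&Q_3\\ P_5&\boxed{Q_7}&P_2\\ Q_5&P_4&P_1\end{matrix}
\qquad\qquad
\begin{matrix}P_0&P_5&Q_5\\ \boxed{P_6}&Q_7&P_1\\ Q_6&P_2&P_4\end{matrix}
\]
consists of nine distinct points, and its rows and columns lie on six distinct
lines. Applying Chasles' theorem to the arrays from left to right, we find that
$E$ contains the boxed points. Hence $E$ contains $W_1$. The shift
$P_i\mapsto P_{i+1}$, $Q_k\mapsto Q_{k+2}$ preserves the list of collinear
triples, so by induction $E$ contains every $W_m$, and therefore all $2n$ points.

Suppose that $E$ is the sum of a line $L$ and a conic. The conic is irreducible,
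since three lines carry at most nine of our points. So each of the $\binom n2$
collinear triples has a point on $L$. But $L$ contains at most three of the
points, each in at most $n-1$ triples, and $3(n-1)<\binom n2$. Thus $E$ is
irreducible. It is unique by B\'ezout's theorem, as $2n>9$. Finally, each of the
points lies on a line meeting $E$ in three distinct points, so it is a smooth
point of $E$.
\end{proof}

\subsection{The points of $\cR_n$}

By a \emph{triple} $(E,t,q)$ we now mean an irreducible cubic with an origin $O$,
a point $t\in E^\circ$ of order $n$, and a point $q\in E^\circ$. Embed $E$ by
$|2[O]+[q]|$ and let $\cA(E,t,q)$ be the family of points
\[
P_i=it,\qquad Q_k=q-kt.
\]

\begin{prop}\label{prop:bij}
The map $\cA$ is a bijection from the set of isomorphism classes of triples with
$2q\notin\langle t\rangle$ to $\cR_n$.
\end{prop}

\begin{proof}
Assume $2q\notin\langle t\rangle$. Then $q\notin\langle t\rangle$, so the $2n$
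points are distinct. Take three of them, of which $m$ are among the $Q_k$. Their
sum lies in $mq+\langle t\rangle$, so it can equal $q$ only if $m=1$. Moreover
$P_i+P_j+Q_k=q$ exactly when $k=i+j$. By \eqref{eq:law}, $\cA(E,t,q)$ is a
realization. If instead $2q=st$ for some $s$, then three points $Q_k$ whose
indices are distinct with sum $s$ are collinear, and $\cA(E,t,q)$ is not a
realization.

Conversely, take a realization, with its cubic $E$ and the origin $O=P_0$. Let
$|2[O]+[q]|$ be the system cut out by lines. Then $P_i+P_j=q-Q_{i+j}$ for
$i\neq j$, and in particular
\[
P_i+P_{i+3}=P_{i+1}+P_{i+2},\qquad P_i+P_{i+4}=P_{i+1}+P_{i+3}.
\]
The differences $t_i=P_{i+1}-P_i$ therefore satisfy $t_{i+2}=t_i=t_{i+3}$ for all
$i$, so they have a common value $t$. Hence $P_i=it$, the order of $t$ is $n$, and
$Q_k=q-kt$. This proves surjectivity. Injectivity holds because the realization
determines $E$, and then $O=P_0$, $t=P_1$ and $q=Q_0$.
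\end{proof}

From now on we denote the points of $\cR_n$ by their triples.

\subsection{The operator $\Lambda$ doubles $q$}

\begin{prop}\label{prop:lambda}
Let $\cC_0\cup\cC_1=\cA(E,t,q)$, with $E$ smooth and $4q\notin\langle t\rangle$.
Then $\cC_1\cup\Lambda(\cC_1)$ is a realization of $M_n$, and
\[
\lambda(E,t,q)=(E,-\e t,-2q)\cong(E,\e t,2q).
\]
\end{prop}

\begin{proof}
The $k$-th point of $\cC_1$ is $q-\e kt$. Reparametrize the plane cubic $E$ by the
translation $r\mapsto r-q$. This point becomes $k(-\e t)$, and the sum of three
collinear points becomes $q-3q=-2q$. So $\cC_1$ is the first half of
$\cA(E,-\e t,-2q)$. This family is a realization by Proposition~\ref{prop:bij},
since $\e$ is prime to $n$. Its second half is then $\Lambda(\cC_1)$, by the
definition of $\Lambda$. The isomorphism in the statement is $r\mapsto-r$.
\end{proof}

The next lemma will show that the unlabeled operators produce no additional lines.

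\begin{lem}\label{lem:chords}
Let $i,j,k,l,r,s$ be distinct indices. If the chords $P_iP_j$, $P_kP_l$, $P_rP_s$
are concurrent in every realization, then $i+j=k+l=r+s$.
\end{lem}

\begin{proof}
Fix $(E,t)$ with $E$ smooth. The embeddings by $|2[O]+[q]|$ form an algebraic
family over $q\in E$, and the points $P_m=mt$ are distinct in each of them.
Concurrence is a closed condition, so it holds for every $q$. Take $q=(i+j+k)t$.
Then $P_k$ lies on $P_iP_j$ and $P_l$ does not, so the first two chords meet only
at $P_k$. Hence $P_k$ lies on $P_rP_s$, and \eqref{eq:law} gives $r+s=i+j$. By
symmetry, $k+l=i+j$.
\end{proof}

\section{The heptagon and the octagon}\label{sec:78}

Now let $n\in\{7,8\}$.

\subsection{Equation of the surface $\cR_n$}

\begin{prop}\label{prop:eq}
The space $\cR_n$ is irreducible, and $(E,t,q)\mapsto(d,u(q),w(q))$ is a
birational map from $\cR_n$ to the surface $w^2=f$, with $c$ given by
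\eqref{eq:c}.
\end{prop}

\begin{proof}
We first check that, in the setting of Subsection~\ref{sub:tate}, $t$ has order
$n$ exactly when \eqref{eq:c} holds. (This is classical, see
\cite[Table 3]{Kub}.) The order is $7$ if and only if $u(4t)=u(3t)=1$, and
\[
u(4t)=g(d)/f(d)=d(d-1)/c.
\]
The order is $8$ if and only if $6t=\pm2t$, that is, $f(1)\neq0$ and
$g(1)=d\cdot f(1)$. Here
\[
f(1)=(1-d+c)^2,\qquad g(1)-d\cdot f(1)=c\big((d-1)(2d-1)-cd\big).
\]
So the equality is \eqref{eq:c}, and it implies $f(1)=(d-1)^4/d^2\neq0$, as
$c\neq0$.

The pairs $(E,t)$ thus correspond bijectively to the values $d\neq0$ at which
\eqref{eq:c} is nonzero. The triples of Proposition~\ref{prop:bij} correspond to
the points $(d,u,w)$ of $w^2=f$ over these values such that
\[
w\neq0,\qquad g/f\notin\{u(t),u(2t),u(3t),u(4t)\}.
\]
They form a nonempty open subset $S$, which is irreducible because $f$ is cubic in
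$u$ and so is not a square.

The bijection $\cA:S\to\cR_n$ is a morphism. Indeed, the embedding by
$|2[O]+[q]|$ is
\[
r\longmapsto\Big(1:u(r):\frac{w(r)+w(q)}{u(r)-u(q)}\Big).
\]
It sends $P_0=O$ to $(0:1:0)$ and $Q_0=q$ to $(0:0:1)$, and the formula is regular
at the other points $P_i,Q_k$, which differ from $O$ and $\pm q$. Hence $\cR_n$ is
irreducible. In characteristic zero, a bijective morphism of irreducible varieties
is birational.
\end{proof}

\begin{cor}\label{cor:lambda}
The map $\lambda$ is a dominant rational self-map of $\cR_n$ of degree $4$. It is
induced by $\Lambda_{\{2\},\{3\}}$ for $n=7$ and by $\Lambda_{\{2\},\{3,4\}}$ for
$n=8$, with the labelings of \cite{KR2}.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:lambda}, $\lambda$ is defined on a dense open set, and it
is rational because it is built from joins and intersections. It is dominant of
degree $4$ because $(E,t)\mapsto(E,\e t)$ is bijective and doubling has degree $4$
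on a smooth cubic.

By irreducibility and Lemma~\ref{lem:chords}, in a generic realization the only
points on three or more chords of $\cC_0$ are the $P_i$ and the $Q_k$. Each $P_i$
is on $n-1\geq6$ chords. For $n=8$, each $Q_k$ is on three or four. For $n=7$, the
point $Q_{2k}$ is on three chords, whose endpoints are all the $P_i$ except $P_k$;
so it is the only point on exactly three chords once $P_k$ is deleted. The same
statements hold for $\cC_1$, since $\lambda$ is dominant.
\end{proof}

\subsection{The system $(\cR_n,\lambda)$ is semi-conjugated to the plane}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi(E,t,q)=(d,u(q))$; by \eqref{eq:u}, this is the map \eqref{eq:pi}. By
Proposition~\ref{prop:eq}, $\pi$ corresponds to the quadratic extension of
$\CC(d,u)$ generated by a square root of $B_n$, where
\begin{align*}
B_7&=\big((d^2-d-1)u+d\big)^2+4d(d-1)u^2(u-d),\\
B_8&=\big((2d^2-4d+1)u+d^2\big)^2+4d(d-1)(2d-1)u^2(u-d).
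\end{align*}
Both have degree $6$, with leading forms $d^4u^2$ and $4d^3u^2(2u-d)$. No repeated
factor of $B_n$ involves $u$: elliptic curves with a point of order $n$ exist, so
the cubic $f(u)$ has simple roots for general $d$. No nonconstant factor depends
on $d$ alone, since $B_n(d,0)$ is a power of $d$ while $B_n(0,u)=u^2$. Thus $B_n$
is squarefree. Its degree is even, so the cover is unramified over the generic
point of the line at infinity, and the branch curve is the sextic $B_n=0$.

It remains to apply $\pi$ to $\lambda(E,t,q)=(E,\e t,2q)$. For $n=8$, the pairs
$(E,-t)$ and $(E,t)$ have the same function $u$, so
\[
\pi(E,-t,2q)=\big(d,\,u(2q)\big).
\]
For $n=7$, we have $u(2t)=d$ and $u(6t)=u(t)=0$. By \eqref{eq:u}, the normalized
function of the pair $(E,2t)$ is therefore $u'=1-u/d$. Since $u(4t)=u(3t)=1$,
\[
\pi(E,2t,2q)=\big(u'(4t),\,u'(2q)\big)=\Big(1-\frac1d,\ 1-\frac{u(2q)}d\Big).
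\]
In both cases \eqref{eq:dup} gives $\pi\circ\lambda=F_n\circ\pi$.
\end{proof}

\begin{rem}
The following substitutions, which are not needed in the proof, relate our
formulas to those of \cite{KR2}.

a) Let $Q$ and $R_4$ be the quintic and the quartic in $z_1,z_2,z_3$ of
\cite[Section 3.6]{KR2}. One has $Q(1,-u,1-u/d)=u^2B_7/d^4$. So the Cremona map
$(d,u)\mapsto(1:-u:1-u/d)$ turns our double plane into the one branched along
$z_1Q=0$. It conjugates $F_7$ to
\[
\big(z_1Q\ :\ -z_2(z_1+z_2-z_3)R_4\ :\ z_1Q-z_2^2R_4\big),
\]
which is the map $F$ computed there.

b) The sextic for the octagon splits into a conic and a quartic:
\[
B_8=\big(d^2-(2d-1)u\big)\big(d^2+(4d^2-6d+1)u-4d(d-1)u^2\big).
\]
These factors are $(2d-1)^2$ times the conic and the quartic of
\cite[Section 4.4]{KR2}, evaluated at $\big(u-\frac d{2d-1},\,u-1,\,u\big)$.
\end{rem}

\begin{rem}
The argument also applies to $n=9$. The point $t$ has order $9$ when $6t=\pm3t$,
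and the equation $g(1)=f(1)$ reads $c^2+c(1-d)+(1-d)^3=0$. This curve is
parametrized birationally by $d=s^2-s+1$, $c=s^2(s-1)$. Hence
$(E,t,q)\mapsto(s,u(q))$ is a map of degree $2$ from $\cR_9$ to the plane, and it
semi-conjugates $\lambda$ to $(s,u)\mapsto(s,g/f)$.
\end{rem}

\end{document}
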